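\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\muCZ}{\mu_{\operatorname{CZ}}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eE}{{\mathcal E}}
\newcommand{\uU}{{\mathcal U}}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title{Holomorphic Open Books and Subharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Wendl's theorem that a planar open book on a
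contact $3$--manifold lifts to a family of index~$2$ holomorphic curves in
the symplectization of a nondegenerate Giroux form.  The curves are the
graphs of a function that is subharmonic on each page, and the contact form
is built from this function.  No differential equation has to be solved for
the curves, and they are never perturbed.  The same proof works for pages of
any genus~$g$, where it gives curves of index $2-2g$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the problem of realizing the pages of an open book as
projections of holomorphic curves.  Let $M$ be a closed, connected, oriented
$3$--manifold, and let $S^1=\RR/2\pi\ZZ$.  An \emph{open book decomposition}
of $M$ consists of a nonempty link $B$, the \emph{binding}, and a fibration
$$
\pi : M\setminus B\to S^1
$$
with the following normal form: the components of $B$ have disjoint tubular
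neighborhoods $S^1\times\{z\in\CC : |z|<2\}$, with coordinates $\theta$ and
$z=re^{i\phi}$, in which $B=\{r=0\}$ and $\pi=\phi$.  We use $\phi$ as a name
for $\pi$ on all of $M\setminus B$, and sets such as $\{r\ge 1\}$ are
understood to include everything outside the tubes.  The fibers $P_\phi$ are
the \emph{pages}, and the open book is \emph{planar} if they have genus zero.
We choose $\theta$ so that $d\theta\wedge dr\wedge d\phi$ is positive.  The
pages are then oriented by $d\theta\wedge dr$, and their boundary $B$
by~$\p_\theta$.  A \emph{Giroux form} is a positive contact form $\lambda$
with $d\lambda>0$ on the pages and $\lambda>0$ on~$B$, and $\pi$ is said to
\emph{support} its kernel.

Write $X$ for the Reeb field of a contact form $\lambda$, and $t$ for the
real coordinate on $\RR\times M$.  We call $\lambda$ \emph{nondegenerate} if
no closed Reeb orbit, simple or multiply covered, has $1$ as an eigenvalue of
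its linearized return map.  An $\RR$--invariant almost complex structure $J$
on $\RR\times M$ is \emph{compatible with $\lambda$} if $J\p_t=X$, if $J$
preserves $\ker\lambda$, and if $d\lambda(v,Jv)>0$ for all nonzero
$v\in\ker\lambda$.  The \emph{energy} of a punctured $J$--holomorphic curve
$u$ is the supremum of $\int u^*d(\psi(t)\lambda)$ over all smooth
nondecreasing $\psi:\RR\to[0,1]$.

We shall prove the following statement, whose case $g=0$ is the main theorem
of Wendl's paper \cite{Wendl}.

\begin{mainthm}
Let $\xi$ be a positive cooriented contact structure on $M$, supported by an
open book $\pi$ with pages of genus~$g$.  After an isotopy of $\pi$, there
exist a nondegenerate Giroux form $\lambda$ with $\ker\lambda=\xi$, an almost
complex structure $J$ compatible with $\lambda$, and a smooth
$\RR$--invariant family
$$
\{u_{c,\phi}\}_{(c,\phi)\in\RR\times S^1}
$$
of embedded finite energy $J$--holomorphic curves in $\RR\times M$, such that
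the projection of $u_{c,\phi}$ to $M$ is an embedding onto the page $P_\phi$.
Each curve has index $2-2g$.  In particular, the index is $2$ if $\pi$ is
planar.
\end{mainthm}

\begin{remark}
\label{remark:periods}
As in \cite{Wendl}, the binding orbits can be made arbitrarily short in
comparison with all other simple Reeb orbits.  We check this at the end of
\S\ref{sec:forms}.
\end{remark}

The planar case was first outlined by Abbas, Cieliebak and Hofer \cite{ACH}
in their work on the Weinstein conjecture, and it is also an ingredient in
the study of fillings in \cite{Wendl:fillable}.  The proof in \cite{Wendl}
makes the pages holomorphic for a stable Hamiltonian structure whose plane
field is tangent to the pages away from~$B$.  It then deforms this structure
to a contact form, and follows the curves by means of automatic
transversality, the implicit function theorem and positivity of
intersections.  The deformation needs $g=0$.  For higher genus, Abbas
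\cite{Abbas} and von Bergmann \cite{vB} start from the same model and obtain
solutions of a Cauchy--Riemann equation modified by a harmonic $1$--form.
The later versions known to us, such as those for spinal open books in
\cite{LVW2,BRW}, also start from a model of this kind.

Our approach is to choose the curves first and the contact form afterwards.
Let $V=\ker d\phi$ be the tangent bundle to the pages, and let $j$ be a
complex structure on~$V$.  Once $J|_\xi$ has been chosen to match $j$, the
Cauchy--Riemann equation for the graph of a function $a$ over a page reduces
to
\begin{equation}
\label{eqn:main}
\lambda|_V=-da\circ j .
\end{equation}
For given $\lambda$ and $j$, this is an overdetermined equation for~$a$.  For
given $a$ and $j$, it is simply a definition of $\lambda|_V$, and $d\lambda$
is positive on the pages precisely when $a$ is strictly subharmonic on them.
The $d\phi$--component of $\lambda$ does not appear in \eqref{eqn:main}.  We
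make it large to obtain a contact form, and then generic to obtain
nondegeneracy.  This gives the first half of the proof.

\begin{prop}
\label{prop:form}
For any open book on $M$ and any irrational $\kappa>1$, there exist a complex
structure $j$ on $V$ inducing the orientation of the pages, a smooth function
$a:M\setminus B\to\RR$, and a nondegenerate Giroux form $\lambda$, such that
\eqref{eqn:main} holds and, on $\{0<r\le 1/4\}$,
\begin{equation}
\label{eqn:model}
\begin{gathered}
\lambda=(1-r^2)\,d\theta+\kappa r^2\,d\phi,\qquad
j(r\p_r)=-\kappa\,\p_\theta,\\
a=-\kappa\log r+\tfrac{\kappa}{2}r^2+\mathrm{const}.
\end{gathered}
\end{equation}
\end{prop}

The second half is a direct computation.

\begin{prop}
\label{prop:curves}
For $(j,a,\lambda)$ as in Proposition~\ref{prop:form}, there is an almost
complex structure $J$ compatible with $\lambda$ for which all the maps
$$
u_{c,\phi}:(P_\phi,j)\to\RR\times M,\qquad p\mapsto(a(p)+c,\;p),
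$$
are embedded finite energy $J$--holomorphic curves of index $2-2g$.  Their
punctures are positive and asymptotic to the simply covered binding orbits.
\end{prop}

We prove these propositions in \S\ref{sec:forms} and \S\ref{sec:FEF}
respectively.  The only theorem from contact topology that we use is Giroux's
uniqueness theorem, on which \cite{Wendl} also relies.

Several of the ingredients are borrowed.  The splitting of the
Cauchy--Riemann equation that leads to \eqref{eqn:main} goes back to Hofer
\cite{Hofer}.  Adding a large multiple of $d\phi$ is the device of Thurston
and Winkelnkemper \cite{TW}, and Lisi, Van Horn-Morris and Wendl \cite{LVW1}
apply its analogue to fiberwise plurisubharmonic functions in order to
construct Stein structures.  The graphs of a plurisubharmonic function are
known to be holomorphic in the symplectization of the contactization of a
Stein manifold; for related constructions see \cite{CGHH,Avdek}.  The form in
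\eqref{eqn:model} is the usual irrational ellipsoid model, cf.~\cite{Abbas},
and our genericity argument is of the classical Kupka--Smale type,
cf.~\cite{Robinson}.  What we have not found elsewhere is the use of
\eqref{eqn:main} to define a nondegenerate Giroux form for which all the
pages are holomorphic from the start.

\section{Giroux forms}
\label{sec:forms}

In this section we prove Proposition~\ref{prop:form}.  Set
$s=-\kappa\log r$, choose a metric on $V$ that equals $ds^2+d\theta^2$ on
$\{0<r\le1\}$, and let $j$ be the positive rotation by a right angle.  On
$\{0<r\le 1\}$ we then have $\p_s=-(r/\kappa)\p_r$ and $j\p_s=\p_\theta$, as
required in \eqref{eqn:model}.  For a function $b$ we write
$d^cb=-db\circ j$.  This is a $1$--form on each page, and $dd^cb$ denotes its
exterior derivative along the pages.

\begin{lemma}
\label{lemma:subharmonic}
There is a smooth function $b:M\to\RR$ with $b=0$ on $\{r\le1/2\}$ and
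$dd^cb>0$ on $\{r\ge3/4\}$.
\end{lemma}
\begin{proof}
The fiber of $\pi:\{r\ge1/2\}\to S^1$ is a compact connected oriented surface
with nonempty boundary.  It is a disk with bands attached, so it immerses in
$\RR^2$ and therefore carries a function without critical points.  Cover
$S^1$ by the interiors of two closed arcs $I_1,I_2$.  Trivializing the
fibration over these arcs, we obtain functions $w_k$ on the compact sets
$\pi^{-1}(I_k)\cap\{r\ge1/2\}$ such that $dw_k|_V$ never vanishes.  Then
$dw_k\wedge d^cw_k>0$ on the pages, so for a large constant~$C$,
$$
dd^c e^{Cw_k}=Ce^{Cw_k}\bigl(dd^cw_k+C\,dw_k\wedge d^cw_k\bigr)>0 .
$$
Let $\rho_1,\rho_2$ be a partition of unity on $S^1$ subordinate to the
interiors of the arcs.  Since $\rho_k(\phi)$ is constant on each page, the
function $\sum_k\rho_k(\phi)e^{Cw_k}$ also has positive $dd^c$.  Multiply it
by a cutoff function that vanishes near $\{r\le1/2\}$ and equals $1$ on
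$\{r\ge3/4\}$.
\end{proof}

Choose a smooth function $f(r)$ with $f=1-r^2$ on $[0,1/2]$, $f'<0$ on
$(0,1)$, and $f=0$ for $r\ge1$.  Define
$$
a=a_0+\epsilon b,\qquad a_0(r)=\kappa\int_r^1\frac{f(x)}{x}\,dx ,
$$
where $a_0$ is extended by zero outside the tubes.  Then $a$ has the form
\eqref{eqn:model} near~$B$.  Since $\p_sa_0=f$, we have $d^ca_0=f\,d\theta$
and $dd^ca_0=-f'\,d\theta\wedge dr$.  The latter is nonnegative everywhere
and positive on $\{0<r<1\}$.  Thus for every $\epsilon>0$ we have $dd^ca>0$
outside the compact set $\{1/2\le r\le3/4\}$.  We fix $\epsilon$ so small
that $dd^ca>0$ on this set too.

Extend $d^cb$ to a $1$--form $\beta$ by declaring it to be zero on some line
field transverse to the pages.  As $\beta$ vanishes for $r\le1/2$, the form
$\alpha=f\,d\theta+\epsilon\beta$ is smooth on $M$, and $\alpha|_V=d^ca$.
Given $K>\kappa$, choose a smooth nondecreasing function $q(r)$ with
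$q=\kappa r^2$ for $r\le1/4$ and $q=K$ for $r\ge1/2$, and set
$$
\lambda_0=\alpha+q\,d\phi .
$$
This is a smooth $1$--form on $M$ that satisfies \eqref{eqn:main} and
\eqref{eqn:model}.  It is positive on $B$, and $d\lambda_0|_V=dd^ca>0$.
Moreover,
$$
\lambda_0\wedge d\lambda_0=
\begin{cases}
(fq'-f'q)\,d\theta\wedge dr\wedge d\phi & \text{on $\{r\le1/2\}$,}\\
K\,d\phi\wedge d\alpha+\alpha\wedge d\alpha & \text{on $\{r\ge1/2\}$.}
\end{cases}
$$
The first expression is positive for $r>0$, and also along $B$, because
$fq'-f'q=2\kappa r$ there and nearby.  The second is positive for large $K$,
because $\alpha$ does not depend on $K$ and $d\phi\wedge d\alpha>0$ on the
compact set $\{r\ge1/2\}$.  For such $K$, then, $\lambda_0$ is a Giroux form.

It remains to achieve nondegeneracy.  Let $\eE$ be the separable Fr\'echet
space of smooth functions on $M$ that vanish on $T:=\{r\le1/4\}$, and put
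$$
\lambda_h=\lambda_0+h\,d\phi,\qquad h\in\eE .
$$
Let $\uU\subset\eE$ be the open neighborhood of $0$ on which $\lambda_h$ is a
positive contact form.  Each $\lambda_h$ agrees with $\lambda_0$ on $T$ and
on every page.  So for $h\in\uU$ it is again a Giroux form satisfying
\eqref{eqn:main} and \eqref{eqn:model}, with the \emph{same} $j$ and~$a$.
The next lemma therefore completes the proof of Proposition~\ref{prop:form}.

\begin{lemma}
\label{lemma:generic}
The form $\lambda_h$ is nondegenerate for a dense set of $h\in\uU$.
\end{lemma}
\begin{proof}
On $T$, the Reeb field of $\lambda_h$ and its time $\tau$ flow are
\begin{equation}
\label{eqn:Reeb}
X=\p_\theta+\kappa^{-1}\p_\phi,\qquad
(\theta,z)\mapsto(\theta+\tau,\,e^{i\tau/\kappa}z).
\end{equation}
Thus $T$ is invariant.  As $\kappa$ is irrational, the only closed orbits in
$T$ are the binding orbits and their covers, and these are nondegenerate.

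On $M\setminus B$, let $Y_h$ be the vector field that spans
$\ker d\lambda_h$ and satisfies $d\phi(Y_h)=1$.  Its time $2\pi$ flow defines
a diffeomorphism $R_h$ of the surface $P=P_0\setminus T$.  This map preserves
the area form $\omega=d\lambda_0|_P$ and depends smoothly on~$h$.  The simple
Reeb orbits outside $T$ correspond to the periodic orbits of $R_h$.  If $x$
has minimal period $k$, then its Reeb orbit and all covers of that orbit are
nondegenerate unless $\tr dR_h^k(x)$ belongs to the countable set
$2\cos(2\pi\QQ)$.  By Baire's theorem, it suffices to show that for fixed $k$
and $\sigma\in\RR$, the set
$$
Z=\{(h,x)\in\uU\times P \ :\ \text{$x$ has minimal period $k$ under $R_h$, }
\tr dR_h^k(x)=\sigma\}
$$
has meager projection to~$\uU$.  Since $\uU\times P$ is second countable, we
need only show this for the part of $Z$ near a given point $(h_0,x_0)\in Z$.

Choose a Darboux disk $D\subset P$ centered at $x_0=0$ that contains none of
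the points $R_{h_0}^m(x_0)$, $0<m<k$.  For $(h,x)$ near $(h_0,0)$, set
$$
F(h,x)=\bigl(R_h^k(x)-x,\ dR_h^k(x)\bigr)\in\RR^2\times\SL_2(\RR).
$$
Then $F$ maps $Z$ into the closed set $S=\{0\}\times\{\tr=\sigma\}$.  The
only critical points of the trace on $\SL_2(\RR)$ are $\pm I$, so $S$
consists of a surface and at most one further point.  Both have codimension
at least~$3$.

We claim that there is a $5$--dimensional subspace $W\subset\eE$ on which
$w\mapsto F(h_0+w,0)$ has invertible derivative at $w=0$.  The flow of
$Y_{h_0}$ embeds $D\times(0,2\pi)$ in $M\setminus T$, with $\phi$ as the
second coordinate, and in this flow box $d\lambda_{h_0}=\omega$.  Fix
$\eta\in C_c^\infty((0,2\pi))$ with $\int\eta=1$, and $\chi\in C_c^\infty(D)$
equal to $1$ near~$0$.  Let $W$ consist of the functions
$$
w=\eta(\phi)\,G(x),\qquad G=\chi Q,
$$
where $Q$ is a polynomial on $\RR^2$ of degree at most $2$ with $Q(0)=0$.  In
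the flow box, $d\lambda_{h_0+w}=\omega+\eta\,dG\wedge d\phi$, so
$Y_{h_0+w}=\p_\phi+\eta\,v_G$, where $\omega(v_G,\cdot)=dG$.  Hence
$R_{h_0+w}=R_{h_0}\circ\Phi_Q$, where $\Phi_Q$ is the time $1$ flow of $v_G$.
By the choice of $D$, it follows that for small~$Q$,
$$
R_{h_0+w}^k=R_{h_0}^k\circ\Phi_Q\qquad\text{near $0$.}
$$
For small $Q$, the map $\Phi_Q$ agrees near $0$ with the flow of the affine
vector field $v_Q$.  These vector fields make up the Lie algebra of
$\RR^2\rtimes\SL_2(\RR)$, so $Q\mapsto(\Phi_Q(0),d\Phi_Q(0))$ has invertible
derivative at $Q=0$.  To obtain $F(h_0+w,0)$, we compose this with the local
diffeomorphism $(y,A)\mapsto(R_{h_0}^k(y),\,dR_{h_0}^k(y)A)$.  This proves
the claim.

By continuity, the derivative of $F$ in the directions of $W$ is invertible
on some open neighborhood $\uU'\times D'$ of $(h_0,0)$.  Let
$\Delta\subset D'$ be a compact neighborhood of~$0$.  The set
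$$
Z'=\{h\in\uU' \ :\ F(h,x)\in S\text{ for some }x\in\Delta\}
$$
is closed in $\uU'$ and contains the projection of
$Z\cap(\uU'\times\Delta)$.  For any $h\in\uU'$, the map
$(w,x)\mapsto F(h+w,x)$ is a submersion on the open subset of the
$7$--manifold $W\times D'$ where $h+w\in\uU'$.  The preimage of $S$ is thus a
finite union of manifolds of dimension at most $4$, and its projection to
$W\cong\RR^5$ has measure zero.  Hence $h+w\notin Z'$ for some arbitrarily
small $w$, and $Z'$ is nowhere dense.
\end{proof}

To justify Remark~\ref{remark:periods}, note that the binding orbits have
period $2\pi$, and that every other simple orbit lies outside $T$ and has
period at least $2\pi\inf_{M\setminus T}\lambda_h(Y_h)$.  On
$\{1/4\le r\le1/2\}$ we have $\lambda_0(Y_0)=q+fq'/2r\ge\kappa/16$.  On
$\{r\ge1/2\}$ we have $\lambda_0(Y_0)=K+\alpha(Y_0)$, where $Y_0$ is
independent of~$K$.  For large $K$ and small $h$, the infimum therefore
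exceeds $\kappa/20$, and $\kappa$ may be taken as large as we like.

\section{Finite energy foliations}
\label{sec:FEF}

We now prove Proposition~\ref{prop:curves} and deduce the main theorem.  Let
$(j,a,\lambda)$ be as in Proposition~\ref{prop:form}, and let
$\Pi v=v-\lambda(v)X$ be the projection of $TM$ to $\ker\lambda$ along~$X$.
Since $d\lambda|_V>0$, this restricts over $M\setminus B$ to an isomorphism
$V\to\ker\lambda$ that preserves $d\lambda$.  The formulas
$$
J\p_t=X,\qquad J\,\Pi v=\Pi\,jv\quad(v\in V)
$$
thus define a compatible almost complex structure on
$\RR\times(M\setminus B)$.

To see that $J$ extends over the binding, identify $\ker\lambda$ on $T$ with
the tangent bundle of the $z$--disk by discarding the $\p_\theta$--component.
This is an isomorphism, as $\lambda(\p_\theta)=1-r^2>0$.  By
\eqref{eqn:model} and \eqref{eqn:Reeb},
$$
J(r\p_r)=-\kappa\,\Pi\p_\theta=(1-r^2)\,\p_\phi-\kappa r^2\,\p_\theta .
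$$
On the disk, then, $J$ sends $r\p_r$ to $(1-r^2)\p_\phi$, and so it sends
$\p_\phi$ to $-(1-r^2)^{-1}r\p_r$.  In other words,
$$
J=i-(r\,dr)\otimes\p_\phi-\frac{1}{1-r^2}\,(r^2d\phi)\otimes r\p_r .
$$
Each of $r\,dr$, $r^2d\phi$, $r\p_r$ and $\p_\phi$ is smooth on the disk and
vanishes at the origin.  Hence $J$ extends smoothly, and along $B$ it equals
$i$, which is compatible with $d\lambda$ there.

Let $u=u_{c,\phi}$ and $v\in TP_\phi$.  Equation \eqref{eqn:main} says that
$da(jv)=-\lambda(v)$ and $\lambda(jv)=da(v)$, so
\begin{align*}
J\,du(v)&=J\bigl(da(v)\,\p_t+\lambda(v)X+\Pi v\bigr)\\
&=-\lambda(v)\,\p_t+da(v)X+\Pi\,jv\\
&=da(jv)\,\p_t+\lambda(jv)X+\Pi\,jv \;=\;du(jv).
\end{align*}
Thus $u$ is $J$--holomorphic.  It is embedded because it is a graph.

Let $n$ be the number of components of~$B$.  On each end of $P_\phi$, the
function $s+i\theta$ is a holomorphic coordinate with values in a
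half-cylinder, so $(P_\phi,j)$ is a closed Riemann surface of genus $g$ with
$n$ punctures.  In these coordinates, \eqref{eqn:model} gives
$$
u(s,\theta)=\Bigl(s+\mathrm{const}+\tfrac{\kappa}{2}e^{-2s/\kappa},\ \theta,\
e^{-s/\kappa+i\phi}\Bigr).
$$
As $s\to\infty$, this converges exponentially to the positive end of the
trivial cylinder over a simply covered binding orbit.  The integral of
$\lambda$ over each circle $\{s=\mathrm{const}\}$ in an end is less than
$2\pi$, so by Stokes' theorem the energy of $u$ is at most $2\pi n$.

The \emph{index} of $u$, that is, the virtual dimension of the moduli space
containing it, is by definition (cf.~\cite{Wendl:automatic})
$$
\ind(u)=-\chi(P_\phi)+2c_1(u^*\ker\lambda)+\sum_{\gamma\subset B}
\muCZ(\gamma).
$$
Here the relative Chern number and the Conley--Zehnder indices refer to a
common trivialization of $\ker\lambda$ along $B$, and we take the one given
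by the coordinate~$z$.  By \eqref{eqn:Reeb}, the linearized flow along a
binding orbit rotates through the angle $2\pi/\kappa\in(0,2\pi)$, so
$\muCZ(\gamma)=1$.  The complex isomorphism
$\Pi:TP_\phi\to u^*\ker\lambda$ takes $\p_s$ to $-(r/\kappa)\p_r$, whose
direction in the $z$--disk is constant along each end.  Since $\p_s$ points
outward, the Poincar\'e--Hopf theorem gives
$c_1(u^*\ker\lambda)=\chi(P_\phi)$.  Therefore
$$
\ind(u)=\chi(P_\phi)+n=2-2g,
$$
and Proposition~\ref{prop:curves} is proved.

\begin{proof}[Proof of the Main Theorem]
Take $\lambda$, $J$ and $u_{c,\phi}$ from Propositions \ref{prop:form}
and~\ref{prop:curves}.  The images of the curves are the fibers of the
fibration
$$
\RR\times(M\setminus B)\to\RR\times S^1,\qquad
(t,p)\mapsto(t-a(p),\,\pi(p)).
$$
They form a smooth $2$--parameter family, on which $\RR$ acts by translation
of~$c$.  (Locally in $\phi$, a trivialization of $\pi$ that preserves
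$(\theta,r)$ near $B$ turns them into smoothly varying maps of one punctured
surface with fixed cylindrical ends.)  The projection of $u_{c,\phi}$ to $M$
is the inclusion of~$P_\phi$.

Giroux's uniqueness theorem \cite{Giroux}, \cite[\S3]{Etnyre} states that two
positive cooriented contact structures on a closed oriented $3$--manifold
that are supported by the same open book are isotopic.  So there is a
diffeomorphism $\Psi$, isotopic to the identity, with
$\Psi_*\ker\lambda=\xi$ as cooriented plane fields.  Push $\lambda$ forward
by $\Psi$, and push $J$ and the curves forward by
$\mathrm{id}_\RR\times\Psi$.  This gives the required data for the isotopic
open book $\pi\circ\Psi^{-1}$.
\end{proof}

\begin{remark}
Together with the cylinders $\RR\times B$, the curves form a finite energy
foliation of $\RR\times M$.  Its stability played no part in the proof, and
here the genus does matter.  By \cite[Theorem~1]{Wendl:automatic}, an
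immersed curve whose asymptotic orbits are all nondegenerate with odd
Conley--Zehnder index is Fredholm regular whenever $\ind(u)>2g-2$.  For $g=0$
this applies to our curves, so they are regular, like those of \cite{Wendl}.
For $g>0$ they form a $2$--dimensional family of index at most $0$, so they
are not regular and $J$ is not generic.  Thus the solutions whose existence
is proved in \cite{Abbas,vB} can be found with vanishing harmonic form for a
suitable pair $(\lambda,J)$, but this does not replace the deformation theory
developed in those papers.
\end{remark}

\end{document}
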